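\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{Wide Ladders: Another Treewidth Story}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a connected graph on $k\geq 2$ vertices. An $H$-ladder of length $n$ in a graph $G$ is an induced copy of $H\,\square\,P_{n+1}$ that is attached to the rest of $G$ only at its first and last copy of $H$. It is known that ordinary ladders ($H=P_2$) can be shortened to length 4 without changing the treewidth. We prove that every $H$-ladder can be shortened to length $2k-1$, with exactly three exceptions: for $H=P_2,P_3,P_4$ the correct length is $2k$. For every $k\geq5$ the bound $2k-1$ is tight. We also obtain a linear bound for strips built from an arbitrary graph with disjoint paths between corresponding terminals. As applications we show that common chains of $r\geq3$ phylogenetic trees can be truncated to $2r$ leaves without changing the treewidth of the display graph, and we settle the last open case of the treewidth of stacked prisms.
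\end{abstract}

\section{Introduction}

Biology has twice led to the same question about treewidth. In phylogenetics one compares two evolutionary trees by gluing them together at their leaves, which gives their \emph{display graph}~\cite{BL}. A \emph{common chain}, that is, a run of leaves which both trees list in the same order, then turns into a ladder. Kelk, Stamoulis and Wu~\cite{KSW} asked whether such chains can be cut to constant length without affecting the treewidth. In RNA folding the ladders are helices, and one wants a single dynamic program to serve for all helix lengths~\cite{MWBPB}. Marchand et al.~\cite{MWBPB} and, independently, Chaplick et al.~\cite{CKMMS} found the answer: in any graph, shortening a ladder to four squares preserves the treewidth. Chaplick et al.\ also showed that three squares suffice when the treewidth is at least 4, and that both numbers are optimal.

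These results concern ladders with two rails. Chaplick et al.\ closed their article by asking whether they extend to substantially more complex recursive structures, and to common chains of three or more trees.

In this article we answer both questions, and we determine the optimal length for every number of rails. Replace each rung of a ladder by a copy of a connected graph $H$ on $k$ vertices; for the path $H=P_k$ this gives a grid with $k$ rows. We first prove that length $2k$ is always safe, and that a ladder of length $2k-1$ can be lengthened freely unless the treewidth is exactly $2k-1$ (Theorem~\ref{thm:basic}). The case $k=2$ recovers both upper bounds of~\cite{CKMMS}. We then show that length $2k-1$ is safe at every treewidth, unless $H$ is $P_2$, $P_3$ or $P_4$ (Theorem~\ref{thm:main}). Together with matching examples, this shows that the least length which is safe for all $H$ on $k=2,3,4,5,6,7,\ldots$ vertices is
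\[
4,\ 6,\ 8,\ 9,\ 11,\ 13,\ \ldots
\]
Next we drop the product structure. Any graph with $k$ disjoint paths from its left terminals to the corresponding right terminals can serve as the repeating unit, and $24k+1$ copies suffice, whatever its size and treewidth (Theorem~\ref{thm:tiles}). Back in phylogenetics, we show that common chains of $r$ trees can be truncated to $2r$ leaves (Theorem~\ref{thm:chains}).

Our proofs follow whole rungs through a tree decomposition, where~\cite{CKMMS} follows single vertices. Either two rungs never share a bag, or one bag meets every rung. In the first case there is room to insert new rungs. In the second, Menger's theorem lets us bring both ends of the ladder into one bag. These outcomes correspond to the ``diagonal'' and ``clique'' cases that Marchand et al.~\cite{MWBPB} identified for two rails. We borrow three further ideas. Completing a separator to a clique by contractions is as in the safe separators of Bodlaender and Koster~\cite{BKo}. The absence of full components is a basic property of potential maximal cliques~\cite{BT}. Inserting new material where the rest of the graph uses the least space is the idea behind typical sequences~\cite{BKl}.

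For three or more rails we are aware only of generic earlier arguments. The forbidden-minor argument of~\cite{KSW} leads to a length that depends on the treewidth of $G$. Protrusion replacement is available for treewidth itself~\cite{GOO} and might give some constant for each $H$, but it does not appear to give linear bounds, let alone exact ones. Exactness has a purely graph-theoretic payoff. Aidun et al.~\cite{ADMYY} determined the treewidth of the stacked prism $Y_{m,k}$, the Cartesian product of an $m$-cycle and $P_k$, for $m\neq2k$. They raised the possibility that $tw(Y_{2k,k})=2k$ for all $k>2$, which we confirm (Corollary~\ref{cor:prism}).

\section{Preliminaries}

Graphs are finite and simple, $[k]=\{1,\ldots,k\}$, and $P_k$ is the path $1,2,\ldots,k$. We write $G\cl{Y}$ for the graph obtained from $G$ by making $Y$ a clique, after adding any vertices of $Y$ that are missing. A \emph{separation} of $G$ is a pair $(A,A')$ with $A\cup A'=V(G)$ and no edge between $A\setminus A'$ and $A'\setminus A$. A component of $G-X$ is \emph{full} if every vertex of $X$ has a neighbour in it.

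A \emph{tree decomposition} of $G$ is a tree $\T$ with a \emph{bag} $B_x\subseteq V(G)$ for each node $x$, such that every edge of $G$ lies in a bag and the nodes whose bags contain a given vertex form a non-empty subtree. Its \emph{width} is the largest bag size minus one, and $tw(G)$ is the minimum width. The \emph{trace} of a vertex set is the set of nodes whose bags meet it. We use the following standard facts, together with Menger's theorem; see~\cite{Diestel} for background.

\begin{enumerate}[label=(F\arabic*),leftmargin=1.1cm]
\item Taking minors does not increase treewidth, and subdividing edges does not change it. If $Y$ is contained in a bag of a minimum-width decomposition, then $tw(G\cl{Y})=tw(G)$.
\item Every clique lies in a bag. Hence gluing two graphs of treewidth at most $t$ along a common clique gives a graph of treewidth at most $t$.
\item The trace of a connected set is a subtree. In a family of subtrees, the largest number of pairwise disjoint members equals the least number of nodes that hit all members. In particular, pairwise intersecting subtrees have a common node.
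\item Suppose two connected sets have disjoint traces, and consider the shortest path between the traces. If $xy$ is an edge of this path, then $B_x\cap B_y$ avoids both sets and separates them in $G$. If $x$ is an inner node of the path, the same holds for $B_x$.
\item There is a minimum-width decomposition that is \emph{small}, meaning that no bag is contained in another. In it, adjacent bags share at most $tw(G)$ vertices. Moreover $G-B_x$ has no full component, since the neighbourhood of each component lies in $B_x\cap B_y$ for some neighbour $y$ of $x$.
\end{enumerate}

A \emph{pattern with $k\geq2$ rails} is a connected graph $H$ with vertex set $[k]$ or $[k]\cup\{*\}$. The optional vertex $*$ is needed only for the application to phylogenetics. The \emph{$H$-ladder of length $n\geq1$} has vertices $(i,v)$ for $0\leq i\leq n$ and $v\in V(H)$. Each \emph{rung} $Q_i=\{i\}\times V(H)$ induces a copy of $H$. The remaining edges form the \emph{rails} $(0,j),(1,j),\ldots,(n,j)$ for $j\in[k]$. We put $C_i=\{i\}\times[k]$. A graph $G$ \emph{contains} the ladder $L$ if $L$ is an induced subgraph of $G$ and only vertices of $C_0\cup C_n$ have neighbours outside $L$.

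For $N\geq n$, let $G_N$ be obtained by replacing $L$ with the $H$-ladder of length $N$, attached in the same way at its ends. We call $L$ \emph{extendable} if $tw(G_N)=tw(G)$ for all $N\geq n$. As $G$ is a minor of $G_N$, only $tw(G_N)\leq tw(G)$ ever needs proof. Shortening $H$-ladders to length $n$ preserves treewidth in all graphs precisely when all $H$-ladders of length $n$ are extendable. In this language the known result is as follows.

\begin{theorem}[\cite{CKMMS,MWBPB}]
Every $P_2$-ladder of length at least 4 is extendable. If $tw(G)\geq4$, then so is every $P_2$-ladder of length 3 in $G$.
\end{theorem}

The \emph{sweep} of a ladder is the path decomposition that lists the rungs in order and has, between $Q_i$ and $Q_{i+1}$, the bags
\[
\{(i+1,1),\ldots,(i+1,j)\}\cup\{(i,j),\ldots,(i,k)\},\qquad j=1,\ldots,k.
\]
All its bags have at most $k+1$ vertices. Finally, for $0\leq a$ and $a+2\leq b\leq n$, let $R_{a,b}$ be obtained from $G$ by deleting $(Q_a\cup\dots\cup Q_b)\setminus(C_a\cup C_b)$.

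\section{Results}

In Sections~\ref{sec:basic} and~\ref{sec:critical}, $G$ is a graph of treewidth $t$ containing an $H$-ladder $L$ of length $n$ with $k$ rails. We fix a small tree decomposition of $G$ of width $t$. We first treat all treewidths other than $2k-1$, and then turn to that value.

\subsection{Two ways to extend a ladder}\label{sec:basic}

All our decompositions for lengthened ladders come from one construction.

\begin{lemma}\label{lem:glue}
Let $R=R_{a,b}$, let $(A,A')$ be a separation of $R$ with $C_a\subseteq A$ and $C_b\subseteq A'$, and put $W=A\cap A'$. Suppose that $|W|\leq t-k$ and that both $R[A]\cl{W\cup C_a}$ and $R[A']\cl{W\cup C_b}$ have treewidth at most $t$. Then $L$ is extendable.
\end{lemma}

\begin{proof}
Lengthen the part of $L$ from $Q_a$ to $Q_b$ as desired, take the sweep of this part, and add $W$ to each of its bags. These bags have at most $t+1$ vertices. By (F2) the two given graphs have decompositions of width at most $t$ with a bag containing $W\cup C_a$ and $W\cup C_b$, respectively. Join the former bag to the start of the sweep and the latter to its end.

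All edges of the lengthened graph are now covered. A vertex that occurs in more than one of the three parts lies in $W$, in $C_a\setminus W$ or in $C_b\setminus W$. It then occupies the whole sweep, an initial segment of it or a final segment of it, respectively, so its bags form a subtree. \qed
\end{proof}

\begin{lemma}\label{lem:apart}
If two rungs have disjoint traces, then $L$ is extendable.
\end{lemma}

\begin{proof}
Let the rungs be $Q_a$ and $Q_b$ with $a<b$. No edge joins them, so $b\geq a+2$. By (F4) and (F5), some subset $S$ of a bag has $|S|\leq t$, avoids both rungs and separates them. Put $R=R_{a,b}$ and $W=S\cap V(R)$. Every rail meets $S$ strictly between $Q_a$ and $Q_b$, so $|W|\leq t-k$. Also, $R$ has a separation $(A,A')$ with $C_a\subseteq A$, $C_b\subseteq A'$ and $A\cap A'=W$.

In $G\cl{S}$ contract, for each $j$, the rail segment from $(a,j)$ to $(b-1,j)$ onto $(a,j)$. Each segment contains a vertex of $S$, so $R\cl{W\cup C_a}$ is a minor of $G\cl{S}$. By (F1) it has treewidth at most $t$. The same holds for $R\cl{W\cup C_b}$ by symmetry, and Lemma~\ref{lem:glue} applies. \qed
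\end{proof}

\begin{lemma}\label{lem:together}
If $n\geq2k-1$ and some bag $X$ meets every rung, then $R_{0,n}\cl{C_0\cup C_n}$ has treewidth at most $t$.
\end{lemma}

\begin{proof}
We claim that $L$ contains $2k$ disjoint paths from $C_0\cup C_n$ to $X$. Let $Z\subseteq V(L)$ with $|Z|<2k$. There are at least $2k$ rungs, so some rung $Q_i$ avoids $Z$. If $0<i<n$, then $2k$ rail segments lead from $Q_i$ to $C_0\cup C_n$. They are disjoint outside $Q_i$, so one of them avoids $Z$. If $i\in\{0,n\}$, then $Q_i$ itself meets $C_0\cup C_n$. Since $Q_i$ is connected and meets $X$, in both cases $L-Z$ has a path from $C_0\cup C_n$ to $X$. The claim follows from Menger's theorem.

Each of the $2k$ paths meets $R_{0,n}$ only in its first vertex. Contracting the paths onto these vertices shows that $R_{0,n}\cl{C_0\cup C_n}$ is a minor of $G\cl{X}$. \qed
\end{proof}

\begin{theorem}\label{thm:basic}
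Every ladder with $k$ rails and length $n\geq2k$ is extendable. If $tw(G)\neq2k-1$, the same holds for $n=2k-1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:apart} and (F3) we may assume that some bag meets all $n+1$ rungs. Then $t\geq n$, so $t\geq2k$ under either hypothesis. By Lemma~\ref{lem:together} we can apply Lemma~\ref{lem:glue} with $a=0$, $b=n$, $A=V(R_{0,n})$ and $A'=W=C_n$. \qed
\end{proof}

\subsection{Saving the last rung}\label{sec:critical}

A ladder of length $2k-1$ can fail to be extendable only in a very rigid way.

\begin{lemma}\label{lem:rigid}
Suppose $n=2k-1$ and $L$ is not extendable. Then
\begin{enumerate}[label=(\roman*),leftmargin=1cm]
\item there is a set $X=\{x_0,\ldots,x_n\}$, with $x_i\in Q_i$ for each $i$, such that $G-X$ has no full component, and
\item $R_{0,n}$ contains $k$ disjoint paths from $C_0$ to $C_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
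By Theorem~\ref{thm:basic} we have $t=2k-1$. By Lemma~\ref{lem:apart} and (F3) some bag $X$ meets all $2k$ rungs. As $|X|\leq2k$, statement (i) follows from (F5).

Put $R=R_{0,n}$ and suppose that (ii) fails. Menger's theorem gives a separation $(A,A')$ of $R$ with $C_0\subseteq A$ and $C_n\subseteq A'$ such that $W=A\cap A'$ has at most $k-1=t-k$ vertices. It also gives $|W|$ disjoint paths from $C_0$ to $C_n$, each with exactly one vertex in $W$. Their subpaths from $W$ to $C_n$ meet $A$ only in $W$. Contracting these subpaths shows that $R[A]\cl{W\cup C_0}$ is a minor of $R\cl{C_0\cup C_n}$, so it has treewidth at most $t$ by Lemma~\ref{lem:together}. The same holds for $R[A']\cl{W\cup C_n}$ by symmetry. Then $L$ is extendable by Lemma~\ref{lem:glue}, a contradiction. \qed
\end{proof}

We now show that (i) and (ii) are almost never compatible. Grids take the most work, so we deal with them separately.

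\begin{lemma}\label{lem:grid}
Let $H=P_k$ with $k\geq5$, let $n=2k-1$, and suppose that $R_{0,n}$ contains $k$ disjoint paths from $C_0$ to $C_n$. Then $G-X$ has a full component for every set $X=\{x_0,\ldots,x_n\}$ with $x_i\in Q_i$.
\end{lemma}

\begin{proof}
Suppose not. We call the $k$ given paths \emph{outer paths}. Their ends use up $C_0\cup C_n$, so their inner vertices avoid $L$, and hence $X$.

Call an index $i$ \emph{extreme} if $x_i$ lies on rail $1$ or rail $k$. Then $Q_i-x_i$ is connected, and we let $D_i$ be the component of $G-X$ that contains it. A \emph{run} is a maximal interval of non-extreme indices. For $i$ in a run, $Q_i-x_i$ has two pieces. Over the whole run, the pieces meeting rail $1$ form one connected set and the pieces meeting rail $k$ form another. We call these the two \emph{banks} of the run. Each bank is adjacent to $x_i$ for every $i$ in the run. As no component is full, there must be an extreme index.

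Let $i$ be an extreme index next to a run, say with $x_i$ on rail $1$. Then rail $1$ joins one bank to $x_i$, and rail $k$ joins the other bank to $Q_i-x_i$. Hence:
\begin{quote}
$(\dagger)$ If an extreme index $i$ is next to a run, then $D_i$ contains a bank of the run, and a bank not contained in $D_i$ is adjacent to $x_i$.
\end{quote}

A \emph{barrier} is a pair $i<j$ of successive extreme indices with $D_i\neq D_j$. Every rail must then contain one of $x_i,\ldots,x_j$, so $j-i\geq k-1$. In particular there is a run between $i$ and $j$. By $(\dagger)$ one of its banks lies in $D_i$ and the other in $D_j$, and both components are adjacent to all of $x_i,\ldots,x_j$. Since $3(k-1)>n$, there are at most two barriers.

\smallskip\noindent
\textbf{Case 1. There is no barrier.} Then all the $D_i$ coincide, and by $(\dagger)$ this component is full, a contradiction.

\smallskip\noindent
\textbf{Case 2. There are two barriers $i<j$ and $i'<j'$, where $j\leq i'$.} The barriers have total length at least $2k-2$, so
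\[
i+(i'-j)+(n-j')\leq1.
\]
The component $D_i$ is adjacent to $x_0,\ldots,x_j$, and $D_{j'}$ is adjacent to $x_{i'},\ldots,x_n$. As $i'\leq j+1$, these two lists cover $X$. Prolong the outer paths along the rails to $k$ disjoint paths from $C_i$ to $C_{j'}$. They can meet $X$ only in $x_0,\ldots,x_i$ and $x_{j'},\ldots,x_n$, which are at most three vertices. So one of them avoids $X$. Hence $D_i=D_{j'}$ is full, a contradiction.

\smallskip\noindent
\textbf{Case 3. There is exactly one barrier $i<j$.} Let $f$ be the first and $g$ the last extreme index. Put $D=D_f=D_i$ and $D'=D_j=D_g$. Then $D$ is adjacent to $x_0,\ldots,x_j$, and $D'$ is adjacent to $x_i,\ldots,x_n$. Neither is full, so $i\geq1$ and $n-j\geq1$. From $j-i\geq k-1$ we get
\begin{equation}\label{eq:budget}
i+(n-j)\leq k.
\end{equation}
Let $\lambda=|D\cap C_0|$ and $\rho=|D'\cap C_n|$. No outer path joins $D$ to $D'$, so $\lambda+\rho\leq k$. Every rail that avoids $x_0,\ldots,x_f$ starts in $D$, and every rail that avoids $x_g,\ldots,x_n$ ends in $D'$. Therefore
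\[
i\geq f\geq k-1-\lambda\qquad\text{and}\qquad n-j\geq n-g\geq k-1-\rho.
\]

We claim that $\lambda\geq2$ implies $g\geq j+2$. Indeed, some outer path starting in $D$ then ends at a vertex $v\in C_n\setminus\{x_n\}$, and so $v\in D$. As $v\notin D_g$ we have $g<n$, and $v$ lies in a bank of the run $g+1,\ldots,n$. This bank is contained in $D$ and not in $D_g$. By $(\dagger)$, $D$ is adjacent to $x_g,\ldots,x_n$. Since $D$ is not full, $g\geq j+2$. Symmetrically, $\rho\geq2$ implies $i\geq f+2$.

Up to symmetry three possibilities remain, and each contradicts~\eqref{eq:budget}.
\begin{itemize}
\item If $\lambda,\rho\geq2$, then $i+(n-j)\geq(k+1-\lambda)+(k+1-\rho)\geq k+2$.
\item If $\lambda\geq2$ and $\rho\leq1$, then $i+(n-j)\geq1+(k+1-\rho)\geq k+1$.
\item If $\lambda,\rho\leq1$, then $i+(n-j)\geq2k-4\geq k+1$, because $k\geq5$. \qed
\end{itemize}
\end{proof}

We can now prove our main result.

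\begin{theorem}\label{thm:main}
Let $H$ be a connected graph on $[k]$, $k\geq2$, that is not isomorphic to $P_2$, $P_3$ or $P_4$. Then every $H$-ladder of length at least $2k-1$ is extendable, whatever the treewidth of $G$. The same holds for every pattern on $[k]\cup\{*\}$ in which $*$ has degree at least 3.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:basic} we may assume $n=2k-1$. Suppose $L$ is not extendable. Take $X$ as in Lemma~\ref{lem:rigid} and write $x_i=(i,h_i)$. We obtain a contradiction by finding a full component of $G-X$.

\smallskip\noindent
\textbf{Case 1. Some vertex $c$ of $H$ has three neighbours in $[k]$.} Let $I=\{i: h_i\neq c\}$. For each two successive elements $i<j$ of $I\cup\{0,n\}$, choose a neighbour $u\in[k]\setminus\{h_i,h_j\}$ of $c$. The rail segment from $(i,u)$ to $(j,u)$ avoids $X$, and it is adjacent to $(m,c)$ for all $i\leq m\leq j$. So all these segments, and all vertices $(i,c)$ with $i\in I$, lie in one component $D$ of $G-X$. For $m\notin I$ the vertex $x_m=(m,c)$ is adjacent to a segment. For $m\in I$, $D$ contains a component of $Q_m-x_m$, which is adjacent to $x_m$ because $H$ is connected. Thus $D$ is full.

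\smallskip\noindent
\textbf{Case 2. $H$ is a cycle on $[k]$.} Each set $Q_i-x_i$ is connected and adjacent to $x_i$. Since $k\geq3$, a rail edge joins each of these sets to the next. So they all lie in one full component.

\smallskip\noindent
\textbf{Case 3. $H$ is a path on $[k]$.} Then $k\geq5$, and Lemma~\ref{lem:grid} applies by Lemma~\ref{lem:rigid}(ii). \qed
\end{proof}

Shortening a ladder produces a proper minor. Hence a minimal forbidden minor for any treewidth bound contains no ladder with $k$ rails of length $2k+1$, and for $H$ as in Theorem~\ref{thm:main} it contains no $H$-ladder of length $2k$.

\subsection{Beyond ladders: arbitrary repeating units}

A \emph{tile} is a graph $J$ with distinct \emph{terminals} $l_1,\ldots,l_k,r_1,\ldots,r_k$ and a set $U$ of $p$ further vertices, called \emph{hubs}, where $k,p\geq0$. We require that $J-U$ contains $k$ disjoint paths, the \emph{rails}, of which the $j$th joins $l_j$ to $r_j$.

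The \emph{strip} $J^n$ consists of copies $J_1,\ldots,J_n$ of $J$. Each terminal $r_j$ of $J_i$ is identified with $l_j$ of $J_{i+1}$, and all copies of each hub are identified. The rails of the copies combine into $k$ rails of the strip. We now write $C_{i-1}$ and $C_i$ for the left and right terminals of $J_i$. Fix a graph $R$, and let $G_n=R\cup J^n$, where $R$ and $J^n$ share exactly the vertices $C_0\cup C_n\cup U$, identified in the same way for all $n$. Contracting the rails of one copy shows that $G_n$ is a minor of $G_{n+1}$. Walls, triangulated grids, strong products with a path, and fans are all examples of strips.

\begin{theorem}\label{thm:tiles}
If $n\geq24k+8p+1$, then $tw(G_N)=tw(G_n)$ for all $N\geq n$.
\end{theorem}

\begin{proof}
Edges between hubs can be moved to $R$. Each component of $J-U$, together with its adjacent hubs, is then a tile with at most $k$ rails and $p$ hubs. We can lengthen the corresponding strips one at a time, regarding the others as part of $R$. So we may assume that $J-U$ is connected and adjacent to every hub.

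Put $G=G_n$, $t=tw(G)$ and $Q_i=V(J_i)\setminus U$, and fix a decomposition of $G$ of width $t$. The sets $Q_i$ with $i$ odd are connected and pairwise disjoint, and there are more than $4(3k+p)$ of them. By (F3), either five of them have pairwise disjoint traces or four bags together meet them all. Hence one of the following cases holds.

\smallskip\noindent
\textbf{Case 1. Some bag $X$ meets $Q_i$ for $3k+p+1$ odd indices $i$.} Call these indices $m_1<m_2<\cdots$ \emph{marked}, and note that $t\geq3k+p$. Suppose an interval $[a,b]$ contains $k$ marked indices. Any set of fewer than $k$ vertices misses a rail and misses $Q_i$ for some marked $i\in[a,b]$. By Menger's theorem, $Q_a\cup\dots\cup Q_b$ therefore contains $k$ disjoint paths from $C_{a-1}$ to $X$, and likewise from $C_b$ to $X$. We say that these sets can be \emph{linked within $[a,b]$}. (For $k=0$ there is nothing to link.)

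First link $C_0$ within $[1,m_k]$ and $C_n$ within $[m_{k+p+1},n]$. Assign the sets $Q_{m_{k+1}},\ldots,Q_{m_{k+p}}$ to the hubs, one to each. In $G\cl{X}$ contract each linking path onto its first vertex and each assigned set onto its hub. This shows that
\[
tw(R\cl{U\cup C_0\cup C_n})\leq t.
\]
Next let $m=m_{k+1}$. Link $C_{m-1}$ within $[1,m-1]$ and $C_m$ within $[m+1,m_{2k+1}]$, and assign $Q_{m_{2k+2}},\ldots,Q_{m_{2k+p+1}}$ to the hubs. Contracting as before shows that
\[
tw(J_m\cl{U\cup C_{m-1}\cup C_m})\leq t.
\]
To decompose $G_N$, take the path of bags $U\cup C_0\cup C_{i-1}\cup C_i$ for $i=1,\ldots,N$. Each has at most $3k+p$ vertices. By (F2) and the two inequalities, we can attach a decomposition of $J_i$ to the $i$th bag, for each $i$, and a decomposition of $R$ to the last bag, all of width at most $t$.

\smallskip\noindent
\textbf{Case 2. Five sets $Q_i$ with $i$ odd have pairwise disjoint traces $\T_i$.} Contract each of these traces to a node $v_i$ and consider the smallest subtree containing the five nodes. If it has at least three leaves, choose three of them. Otherwise it is a path, and we choose three of the nodes that occur along it in the order of their indices or in the reverse order. This is possible because any five distinct numbers contain a monotone subsequence of length three. Either way we obtain $a<b<d$ such that neither $v_a$ nor $v_d$ lies on the path between the other two chosen nodes.

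Let $\Pi$ be the path of nodes of $\T$ strictly between $\T_a$ and $\T_d$. By our choice $\Pi$ is non-empty. Its first node $y$ lies on every path from $\T_a$ to $\T_b$, and its last node $z$ lies on every path from $\T_b$ to $\T_d$. Every bag on $\Pi$ contains $U$, since each hub has neighbours in both $Q_a$ and $Q_d$. Put $F=Q_{a+1}\cup\dots\cup Q_{d-1}$. Choose $x\in\Pi$ so that $|B_x\setminus F|$ is minimum, and let $W=B_x\setminus F$. Then $U\subseteq W$.

We claim that $J^+=J_b\cl{W\cup C_{b-1}}\cl{W\cup C_b}$ has treewidth at most $t$. Restrict the decomposition to $F\cup U$. Contract the rail segments between $C_a$ and $C_{b-1}$ onto $C_{b-1}$, contract those between $C_b$ and $C_{d-1}$ onto $C_b$, and delete all other vertices outside $J_b$. This gives a decomposition of $J_b$ on the tree $\T$. The trace of each segment of the first kind meets $\T_a$ and $\T_b$, so the new bag at $y$ contains $C_{b-1}$. Similarly the new bag at $z$ contains $C_b$. Now add $W$ to every bag on $\Pi$. The bag at $v\in\Pi$ then has at most
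\[
|B_v\cap F|+|W|\leq|B_v|\leq t+1
\]
vertices, by the choice of $x$. The hubs were already present throughout $\Pi$, and the other vertices of $W$ occur exactly on $\Pi$. So we have a decomposition of $J^+$, and the claim holds.

Let $R'=G-(F\setminus(C_a\cup C_{d-1}))$. By (F4), $B_x$ avoids $Q_a$ and $Q_d$ and separates them. Hence $R'$ has a separation $(A,A')$ with $C_a\subseteq A$, $C_{d-1}\subseteq A'$ and $A\cap A'=W$. Moreover, every rail meets $B_x$ strictly between $C_a$ and $C_{d-1}$. Contracting rails as in Lemma~\ref{lem:apart} shows that $R'[A]\cl{W\cup C_a}$ and $R'[A']\cl{W\cup C_{d-1}}$ are minors of $G\cl{B_x}$. Between these two graphs place a row of copies of $J^+$, gluing consecutive graphs along the clique formed by $W$ and $k$ terminals. By (F2) the result has treewidth at most $t$. With $N-n+d-a-1$ copies it contains $G_N$ as a subgraph. \qed
\end{proof}

The rails cannot be dropped from the definition of a tile. Let $J$ consist of the two edges $l_1r_2$ and $l_2r_1$, and let $R$ be the 4-cycle $l_1l_2r_1r_2$ on the end terminals of the strip. Then $tw(G_n)$ is 2 for odd $n$ and 3 for even $n$.

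\section{Tightness}

Our examples are grids whose ends are joined up, possibly with a twist. For a permutation $\pi$ of $[k]$, let $M(k,n,\pi)$ be the $P_k$-ladder of length $n$ together with the \emph{closing edges} from $(0,j)$ to $(n,\pi(j))$ for $j\in[k]$. We subdivide each closing edge once, so that the ladder is induced. By (F1) the subdivisions can be ignored when computing treewidth.

For $n\geq2$ the graph $M(k,n,\mathrm{id})$ is a subdivision of $Y_{n+1,k}$. This prism is itself a ladder whose pattern is a cycle on $n+1$ vertices, so its sweep gives
\begin{equation}\label{eq:prism}
tw(M(k,n,\mathrm{id}))\leq n+1.
\end{equation}
For $\pi=\mathrm{id}$ the next lemma is in~\cite{ADMYY}.

\begin{lemma}\label{lem:long}
If $n\geq2k$, then $tw(M(k,n,\pi))\geq2k$.
\end{lemma}

\begin{proof}
Take a small decomposition of minimum width $t$. If a bag meets all rungs, then $t\geq n\geq2k$. Otherwise, by (F3)--(F5), a set of at most $t$ vertices avoids two rungs and separates them. But any two rungs are joined by $2k$ paths that are disjoint outside these rungs: $k$ directly along the rails, and $k$ through the closing edges. So again $t\geq2k$. \qed
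\end{proof}

\begin{theorem}\label{thm:tight}
Let $\ell(k)$ be the least $n$ such that, for every connected graph $H$ on $[k]$, all $H$-ladders of length at least $n$ are extendable. Then $\ell(k)=2k$ for $k\in\{2,3,4\}$ and $\ell(k)=2k-1$ for $k\geq5$. In each case $H=P_k$ requires this length.
\end{theorem}

\begin{proof}
The upper bounds are Theorems~\ref{thm:basic} and~\ref{thm:main}. By~\eqref{eq:prism} and Lemma~\ref{lem:long}, the ladder in $M(k,2k-2,\mathrm{id})$ is not extendable, so $\ell(k)\geq2k-1$. For $k\leq4$ it remains, by Lemma~\ref{lem:long}, to find $\pi$ with $tw(M(k,2k-1,\pi))\leq2k-1$.

To \emph{eliminate} a vertex is to make its neighbourhood a clique and then delete it. A graph has treewidth at most $t$ if it can be reduced to $t+1$ vertices by repeatedly eliminating a vertex of current degree at most $t$. We write $ij$ for $(i,j)$.

For $k=2$ take $\pi=\mathrm{id}$, which gives the cube; this case is known~\cite{CKMMS}. Eliminating the pairwise non-adjacent degree-3 vertices $02,11,22,31$ leaves four vertices.

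For $k=3$ take the closing edges $\{01,53\}$, $\{02,52\}$, $\{03,51\}$. First eliminate $02,11,13,22,31,33,42,51,53$, which are pairwise non-adjacent and have degree at most 4. Then eliminate the following vertices in order.
\[
\begin{array}{c|l}
\text{vertex}\ &\ \text{current neighbours}\\\hline
21&\ 01,12,23,32,41\\
03&\ 01,12,23,41,52\\
43&\ 01,23,32,41,52
\end{array}
\]
The six vertices $01,12,23,32,41,52$ remain, so the treewidth is at most 5.

For $k=4$ take the closing edges $\{01,73\}$, $\{02,74\}$, $\{03,71\}$, $\{04,72\}$. First eliminate
\[
02,04,11,13,22,24,31,33,42,44,51,53,62,64,71,73,
\]
which are again pairwise non-adjacent and have degree at most 4. Continue as follows.
\[
\begin{array}{c|l}
\text{vertex}\ &\ \text{current neighbours}\\\hline
14&\ 03,12,23,34,72\\
34&\ 03,12,23,32,43,54,72\\
23&\ 03,12,21,32,43,54,72\\
61&\ 03,41,52,63,72\\
41&\ 03,21,32,43,52,63,72\\
52&\ 03,21,32,43,54,63,72\\
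01&\ 03,12,21,63,72,74\\
74&\ 03,12,21,54,63,72
\end{array}
\]
The eight vertices $03,12,21,32,43,54,63,72$ remain, so the treewidth is at most~7. \qed
\end{proof}

The eight remaining vertices in the last example realize the case $\lambda=\rho=1$ in the proof of Lemma~\ref{lem:grid}, which is the one place where $k\geq5$ was needed. For larger $k$, Theorem~\ref{thm:main} turns into a lower bound on treewidth.

\begin{corollary}\label{cor:prism}
For all $k\geq3$ we have $tw(Y_{2k,k})=2k$.
\end{corollary}

\begin{proof}
The cases $k=3,4$ are in~\cite{ADMYY}, the latter by computation. For $k\geq5$, Theorem~\ref{thm:main} shows that $M(k,2k-1,\mathrm{id})$ and $M(k,2k,\mathrm{id})$ have the same treewidth. It is at most $2k$ by~\eqref{eq:prism} and at least $2k$ by Lemma~\ref{lem:long}. \qed
\end{proof}

One might hope that much shorter ladders suffice when the treewidth is very large. In fact at most one further rung could be saved. As in the tightness proof of~\cite{CKMMS}, we attach a clique and use a bramble.

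\begin{lemma}\label{lem:high}
For every $k\geq3$ there are graphs of arbitrarily large treewidth that contain a $P_k$-ladder of length $2k-3$ which is not extendable.
\end{lemma}

\begin{proof}
Let $G$ be $M(k,2k-3,\mathrm{id})$ together with a clique $K$ on $s$ new vertices, each adjacent to all vertices of the first and last rung. By~\eqref{eq:prism} we have $s\leq tw(G)\leq s+2k-2$.

Let $N=4k$ and $M=M(k,N,\mathrm{id})$. For $Z\subseteq V(M)$ with $|Z|<2k$, the paths in the proof of Lemma~\ref{lem:long} show that all rungs avoiding $Z$ lie in one component $D_Z$ of $M-Z$. As in Lemma~\ref{lem:together}, $D_Z$ meets $C_0\cup C_N$. Any two of the sets $D_Z$ share a rung. These sets and the singletons of $K$ therefore form a \emph{bramble} in $G_N$: they are connected, and any two intersect or are adjacent. A set that meets all of them contains $K$ and at least $2k$ vertices of $M$. In any tree decomposition some bag meets all members of a given bramble~\cite{ST}, so $tw(G_N)\geq s+2k-1$. \qed
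\end{proof}

\section{Resolving the phylogenetic problem for many trees}

An \emph{unrooted binary phylogenetic tree} is a tree whose inner vertices have degree 3 and whose leaves carry distinct labels. The \emph{display graph} of such trees $T_1,\ldots,T_r$, all on the same label set, is formed from their disjoint union by identifying equally labelled leaves~\cite{BL}. A sequence $(a_1,\ldots,a_m)$ of $m\geq4$ leaves is a \emph{chain} of a tree if their respective neighbours $p_1,\ldots,p_m$ form a path in this order, except that $p_1=p_2$ and $p_{m-1}=p_m$ are allowed. It is a \emph{common chain} if it is a chain of every $T_j$. To \emph{truncate} it to $s$ leaves, we replace each tree by its smallest subtree containing all leaves other than $a_{s+1},\ldots,a_m$, and suppress vertices of degree 2.

For two distinct trees, truncation to 4 leaves preserves the treewidth of the display graph~\cite{CKMMS}. For more trees, a chain reduction is known for maximum agreement forests~\cite{KMI}, but the question for treewidth was left open in~\cite{CKMMS}.

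\begin{theorem}\label{thm:chains}
Let $T_1,\ldots,T_r$, where $r\geq3$, be unrooted binary phylogenetic trees on the same label set. Truncating a common chain with more than $2r$ leaves to $2r$ leaves does not change the treewidth of the display graph.
\end{theorem}

\begin{proof}
Let $(a_1,\ldots,a_m)$ be the chain. In each tree with $p_1=p_2$, subdivide the edge at $a_1$ and let $p_1$ denote the new vertex. Do the same at $a_m$ if $p_{m-1}=p_m$. Now $p_1,\ldots,p_m$ is a path in every tree.

Write $(i,j)$ for the vertex $p_i$ of $T_j$, and $(i,*)$ for $a_i$. The subdivided display graph contains an $H$-ladder of length $m-1$ on these vertices, where $H$ is the star with centre $*$ and leaves $1,\ldots,r$. Shortening this ladder to length $2r-1$ gives a subdivision of the display graph of the truncated trees. Since $*$ has degree $r\geq3$, the shortened ladder is extendable by Theorem~\ref{thm:main}. The result follows from (F1). \qed
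\end{proof}

Linear growth in $r$ is necessary. For $r\geq5$, take $r$ copies of a tree with $r$ leaves that all form one chain. The display graph has a $K_{r,r}$ minor, so its treewidth is at least $r$. Now truncate the chain to $r-1$ leaves and subdivide as above. Eliminating $p_1,\ldots,p_{r-1}$ in this order, in each tree, shows that the treewidth has dropped to at most $r-1$.

\section{Discussion and future work}

First, Theorem~\ref{thm:tight} gives the exact length for each number of rails, but not for each pattern or each treewidth. For $k\geq3$ and large treewidth, Theorem~\ref{thm:basic} and Lemma~\ref{lem:high} leave the two values $2k-2$ and $2k-1$. We also expect highly connected patterns to allow much shorter ladders than paths do.

Second, the grid examples show that the bound of Theorem~\ref{thm:tiles} must grow linearly in $k$, but we have not optimized the constant 24. It would be interesting to know whether a linear bound survives when the tiles are all different and we may choose which ones to contract. That would restrict the minimal forbidden minors for treewidth considerably further.

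Finally, for $r\geq5$ the least safe length for common chains of $r$ trees lies between $r$ and $2r$ leaves. In a display graph every label belongs to all $r$ trees, a restriction our proof does not use outside the chain. Exploiting it may close the gap.

\begin{thebibliography}{99}

\bibitem{ADMYY}
Aidun, I., Dean, F., Morrison, R., Yu, T., Yuan, J.: Treewidth and gonality of glued grid graphs. Discrete Applied Mathematics 279 (2020). arXiv:1808.09475

\bibitem{BKl}
Bodlaender, H.L., Kloks, T.: Efficient and constructive algorithms for the pathwidth and treewidth of graphs. Journal of Algorithms 21, 358--402 (1996)

\bibitem{BKo}
Bodlaender, H.L., Koster, A.M.C.A.: Safe separators for treewidth. Discrete Mathematics 306, 337--350 (2006)

\bibitem{BT}
Bouchitt\'e, V., Todinca, I.: Treewidth and minimum fill-in: grouping the minimal separators. SIAM Journal on Computing 31, 212--232 (2001)

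\bibitem{BL}
Bryant, D., Lagergren, J.: Compatibility of unrooted phylogenetic trees is FPT. Theoretical Computer Science 351, 296--302 (2006)

\bibitem{CKMMS}
Chaplick, S., Kelk, S., Meuwese, R., Mihal\'ak, M., Stamoulis, G.: Snakes and ladders: a treewidth story. In: WG 2023, pp.~187--200. Springer (2023). Extended version: arXiv:2302.10662

\bibitem{Diestel}
Diestel, R.: Graph Theory, 5th edn. Springer (2017)

\bibitem{GOO}
Gajarsk\'y, J., Obdr\v{z}\'alek, J., Ordyniak, S., Reidl, F., Rossmanith, P., S\'anchez Villaamil, F., Sikdar, S.: Finite integer index of pathwidth and treewidth. In: IPEC 2014. Springer (2014)

\bibitem{KMI}
Kelk, S., Meuwese, R., van Iersel, L.: A kernel for the maximum agreement forest problem on multiple binary phylogenetic trees. arXiv:2602.22281 (2026)

\bibitem{KSW}
Kelk, S., Stamoulis, G., Wu, T.: Treewidth distance on phylogenetic trees. Theoretical Computer Science 731, 99--117 (2018)

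\bibitem{MWBPB}
Marchand, B., Will, S., Berkemer, S.J., Ponty, Y., Bulteau, L.: Automated design of dynamic programming schemes for RNA folding with pseudoknots. Algorithms for Molecular Biology 18 (2023). Preliminary version in WABI 2022

\bibitem{ST}
Seymour, P.D., Thomas, R.: Graph searching and a min-max theorem for tree-width. Journal of Combinatorial Theory, Series B 58, 22--33 (1993)

\end{thebibliography}
\end{document}
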